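\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\DASH}{\mathrm{DASH}}
\newcommand{\LASH}{\mathrm{LASH}}
\newcommand{\NLASH}{\mathrm{NLASH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Tying Up Loose Ends: Optimal Locality-Aware Self-Healing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary deletes the nodes of a connected network one at a time. After each deletion, the network must restore connectivity by adding edges among the former neighbors of the deleted node. Saia and Trehan showed that this can be done while raising no degree by more than $2\log_2 n$, where $n$ is the initial number of nodes. We determine the optimal degree increase exactly, for every $n$. It is the least $k\ge0$ such that $n\le(k+3)\lfloor(e-7/6)(k+1)!\rfloor$, which is $(1+o(1))\log n/\log\log n$. Our algorithm, $\LASH$, attains this value. After a one-time set-up, it repairs each deletion deterministically, in constant time and with a constant number of messages per node.

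The matching lower bound holds even for centralized algorithms. Our results also show that the logarithmic lower bound stated by Saia and Trehan does not hold for algorithms that create cycles. Finally, a variant of $\LASH$ attains the same optimal degree increase while keeping the diameter within a polylogarithmic factor of its initial value.
\end{abstract}

\section{Introduction}

When a machine in a peer-to-peer network fails, its neighbors are the first to notice, and they can repair the damage at once by linking up with one another. Such a repair may leave a survivor with more connections than it had before, and an attacker who chooses the failures can try to pile these connections onto one machine. How much spare capacity does a machine need to withstand every such attack?

Saia and Trehan~\cite{ST} studied this problem in the wake of the 2007 Skype outage. Their algorithm $\DASH$ needs room for at most $2\log_2 n$ extra edges per node. In this paper we find the exact answer, which turns out to be less than logarithmic. For a network of $200$ million nodes it is $10$, where the guarantee of $\DASH$ is $55$.

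\medskip
\noindent{\bf Our Model:} We use the model of~\cite{ST}. The network starts as a connected graph $G_0$ on $n$ nodes. In each round, an adversary who sees the current network and knows the algorithm deletes one node $v$. The neighbors of $v$ learn of the deletion, and the algorithm adds edges so that the network is connected at the end of the round. The algorithm must be \emph{locality-aware}: both ends of every new edge must have been neighbors of $v$. The \emph{degree increase} $\delta(x)$ of a surviving node $x$ is its current degree minus its degree in $G_0$. We wish to minimize the largest value of $\delta(x)$ over all nodes and all rounds.

Nodes have distinct names of $O(\log n)$ bits and communicate along edges. As in~\cite{ST}, they may hold information about the neighbors of their neighbors. As in~\cite{FT}, we allow a set-up phase before the first deletion. Corollary~\ref{cor:lazy} removes this allowance at the cost of one more edge per node.

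\medskip
\noindent{\bf Our Results:} For integers $h\ge0$ and $n\ge1$, let
\[
a_h=\Big\lfloor\Big(e-\frac76\Big)(h+1)!\Big\rfloor,
\qquad
\kappa(n)=\min\{k\ge0:\ n\le(k+3)a_k\}.
\]
Since $(k+3)a_k=\Theta((k+2)!)$, we have $\kappa(n)=(1+o(1))\log n/\log\log n$. Some values follow.
\[
\begin{array}{l|ccccccc}
k&0&1&2&3&4&5&10\\ \hline
\text{largest $n$ with }\kappa(n)=k&3&12&45&222&1302&8936&805{,}161{,}656
\end{array}
\]
Our main algorithm is $\LASH$ (\emph{Level-based Self-Healing}), described in Section~\ref{sec:lash}.

\begin{theorem}\label{thm:upper}
$\LASH$ is locality-aware and keeps the network connected. On every initial network and under every sequence of deletions, it has the following properties:
\begin{itemize}
\item No degree increases by more than $\kappa(n)$ in total, or by more than $1$ in a single round.
\item Each repair is deterministic and has latency $O(1)$. In each round, every node sends and receives $O(1)$ messages of $O(\log n)$ bits.
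\item Given a spanning tree $T$ of $G_0$, the set-up has latency $O(\operatorname{diam}T)$ and sends $O(1)$ messages along each edge of $T$.
\end{itemize}
\end{theorem}

The degree bound cannot be lowered for any $n$.

\begin{theorem}\label{thm:lower}
For every $n$ there is a tree on $n$ nodes on which the adversary can force every locality-aware algorithm to increase some degree by at least $\kappa(n)$. This holds even if the algorithm is centralized, is randomized, and may drop edges between neighbors of the deleted node.
\end{theorem}

Theorem~2 of~\cite{ST} states that a locality-aware algorithm whose degree increase per round is bounded by a constant can be forced to a total increase of $\log n$. Theorem~\ref{thm:upper} shows that this is false as stated. The proof in~\cite{ST} applies a degree count for trees at every step of the attack, so it presupposes that repairs never close a cycle. $\LASH$ closes cycles on purpose.

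Saia and Trehan asked whether the propagation of component IDs in $\DASH$ can be avoided, and whether paths can provably be kept short. $\LASH$ propagates nothing after its set-up. On the second question, we show that a small diameter costs nothing in total degree increase.

\begin{theorem}\label{thm:diam}
Let $G_0$ have $n\ge4$ nodes and diameter $D$, and let $k=\kappa(n)$. The locality-aware algorithm $\NLASH$ increases no degree by more than $k$, and keeps the network connected with diameter $O(k^2(D+k))$.
\end{theorem}

\noindent{\bf Related Work:} Boman, Saia, Abdallah and Schamiloglu~\cite{Boman} gave a self-healing algorithm with logarithmic degree increase, and $\DASH$~\cite{ST} built on their work. To our knowledge, $2\log_2 n$ has remained the best bound for locality-aware healing.

Later algorithms let repairs reach further. The Forgiving Tree of Hayes, Rustagi, Saia and Trehan~\cite{FT} has degree increase $3$ and diameter $O(D\log\Delta)$, where $\Delta$ is the initial maximum degree, in a model where edges may be added anywhere and dropped. The Forgiving Graph~\cite{FG} and Xheal~\cite{Xheal} handle insertions and control stretch or expansion, with multiplicative bounds on the degree. Trehan~\cite[Table~1]{survey} lists the reach of a repair as one hop for $\DASH$, two hops for the Forgiving Tree, and $\log n$ hops for the other two. Our lower bounds show that the second hop is necessary: with one hop the degree increase is at least $(1-o(1))\log n/\log\log n$, even if edges may be dropped freely (Proposition~\ref{prop:drop}).

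Several of our tools come from earlier work. Doubling tree edges and shortcutting the resulting tour is a classical device for the traveling salesman problem (see~\cite{RSL}). Following the largest subtree is the heavy path idea of Sleator and Tarjan~\cite{SlT}. The initial spanning tree, the \emph{wills} that a node leaves with its neighbors, and the idea of letting one node stand in for a group all come from the Forgiving Tree~\cite{FT}. Our attack works upward from the leaves and prunes subtrees, as does \textsc{LevelAttack} in~\cite{ST}.

\medskip
\noindent{\bf Table of Contents:} Section~\ref{sec:lash} presents $\LASH$ and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:diam} presents $\NLASH$ and proves Theorem~\ref{thm:diam}. Section~\ref{sec:conc} lists open problems.

\section{$\LASH$: An Optimal Algorithm for Self-Healing}\label{sec:lash}

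Suppose that a node holds a path by both of its ends. When the node is deleted, the path can be spliced into its place, and no degree goes up. If the node holds the path by one end only, that end may have to take on an extra edge. Holding both ends costs the holder an edge, so $\LASH$ does this only for a few large subtrees. The other subtrees are so small that a node can lie in only a few nested ones.

Throughout this section, $k=\kappa(n)$ and $T$ is a spanning tree of $G_0$.

\subsection{$\LASH$: Level-based Self-Healing}\label{sec:alg}

$\LASH$ maintains a \emph{layout}, which is a partition of the surviving nodes into nonempty sequences called \emph{chains}. One chain is the \emph{trunk}. Every other chain is either a \emph{strand} or a \emph{loop}, and has an \emph{owner}, which is a node of another chain. Following owners from any chain leads to the trunk. A layout defines these \emph{links}:
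\begin{itemize}
\item a link between any two consecutive nodes of a chain;
\item a link from the owner of each strand to its first node;
\item links from the owner of each loop to its first node and to its last node.
\end{itemize}
A one-node loop has two parallel links to its owner. The links form a connected multigraph, and each link will be an edge of the network. Let $\lambda(x)$ be the number of links at $x$, counted with multiplicity.

Each chain has a \emph{level} in $\{0,\dots,k\}$, and $\ell(x)$ denotes the level of the chain containing $x$. Levels are used in the set-up and in the analysis, but not in the repairs.

\medskip
\noindent{\bf The initial layout.} Root $T$ at a centroid $r$, so that the subtree of each child of $r$ has at most $n/2$ nodes. Let $s(u)$ be the size of the subtree at $u$. Put $r$ in the trunk, give the trunk level $k$, and proceed downward. Given a node $u$ of level $h$, place its children as follows, where ``largest'' refers to $s$ and ties are broken arbitrarily.
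\begin{enumerate}
\item If $u=r$, its two largest children (as many as exist) extend the trunk, one on each side. If $u$ is any other node of the trunk or of a strand, its largest child (if any) extends the chain of $u$ away from $r$. If $u$ is in a loop, no child extends its chain.
\item Each remaining child $c$ with $s(c)\ge a_h$ becomes a one-node loop of level $h$, owned by $u$.
\item Each remaining child $c$ with $s(c)<a_h$ becomes the first node of a new strand owned by $u$. Its level is the index $i<h$ with $a_i\le s(c)<a_{i+1}$.
\end{enumerate}
The links of this layout are the edges of $T$, with the edge from each loop to its owner counted twice. So the set-up adds no edge to the network.

\begin{algorithm}[h!]
\caption{\textbf{LASH:} Level-based Self-Healing}
\begin{algorithmic}[1]
\STATE \emph{Init:} compute a spanning tree $T$ and its initial layout.
\FOR{each deleted node $v$, lying in a chain $C$}
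\STATE Form one \emph{block} from each chain owned by $v$: the whole chain if it is a loop, and only its first node if it is a strand.
\STATE Replace $v$ in $C$ by the concatenation of the blocks. Discard $C$ if it is now empty.
\STATE The rest of each strand of $v$, if nonempty, remains a strand of the same level, and its former first node becomes its owner.
\STATE Add to the network each new link that is not already an edge.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We say that the first nodes of the strands of $v$ are \emph{promoted}. The result of a repair is again a layout. Indeed, each surviving chain that was owned by $v$ or by a node of a block now has its owner in $C$, and no other ownership changes.

\subsection{Proof of Theorem~\ref{thm:upper}}

We begin with the recurrence behind the numbers $a_h$.

\begin{lemma}\label{lem:numbers}
We have $a_0=1$ and
\begin{equation}\label{eq:rec}
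a_{h+1}=1+\min\{(h+2)a_h,\ 2(ha_h+1)\}.
\end{equation}
Thus $a_1=3$, $a_2=9$, and $a_{h+1}=(h+2)a_h+1$ for $h\ne1$. In all cases $(h+2)a_h\le a_{h+1}\le(h+3)a_h$.
\end{lemma}
\begin{proof}
The values $1,3,9$ follow from $e-7/6=1.5516\ldots$, and they satisfy~\eqref{eq:rec}. Now $e-7/6=3/2+\sum_{j\ge4}1/j!$ and $0<(h+1)!\sum_{j>h+1}1/j!<1$. Hence for $h\ge2$,
\[
a_h=(h+1)!\Big(\frac32+\sum_{j=4}^{h+1}\frac1{j!}\Big),
\]
which gives $a_{h+1}=(h+2)a_h+1$. For these $h$ we have $h+2\le2h$, so the first term in~\eqref{eq:rec} is the minimum. The final inequalities are immediate.
\end{proof}

The degree bound rests on two invariants.
\begin{description}
\item[(I1)] The level of a loop is at most that of its owner. The level of a strand is less than that of its owner.
\item[(I2)] Every surviving node $x$ satisfies $\lambda(x)\le\deg_T(x)+\ell(x)$.
\end{description}

\begin{lemma}\label{lem:init}
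The initial layout satisfies (I1) and (I2).
\end{lemma}
\begin{proof}
(I1) holds by construction. The quantity $\lambda(u)-\deg_T(u)$ is the number of loops that $u$ owns, plus one if $u$ is itself a loop. We bound it from the root down, and prove at the same time that each node $u\ne r$ of level $h$ satisfies
\begin{equation}\label{eq:size}
s(u)<a_{h+1}\ \text{ if $u$ is in the trunk or a strand},\qquad s(u)\le ha_h\ \text{ if $u$ is a loop}.
\end{equation}
The first node of a strand satisfies~\eqref{eq:size} by the choice of its level. It remains to check the children placed by rules 1 and 2.

\emph{Case 1: $u=r$.} The sizes of the children sum to less than $(k+3)a_k$. So at most $k+2$ children have size at least $a_k$. Since the two largest join the trunk, $r$ owns at most $k$ loops. Those two children have size at most $n/2\le(k+3)a_k/2<a_{k+1}$. Every other child has size less than $(k+3)a_k/3$. This is at most $ka_k+1$, with equality for $k=0,1$, and because $k+3\le3k$ for $k\ge2$. So every loop of $r$ has size at most $ka_k$.

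\emph{Case 2: $u\ne r$ is in the trunk or a strand.} By~\eqref{eq:rec} and~\eqref{eq:size}, the sizes of the children sum to less than both $(h+2)a_h$ and $2(ha_h+1)$. By the first bound, at most $h+1$ children have size at least $a_h$. Since the largest child extends the chain, $u$ owns at most $h$ loops. By the second bound, every child other than the largest has size at most $ha_h$. The largest has size less than $s(u)<a_{h+1}$.

\emph{Case 3: $u$ is a loop.} The sizes of the children sum to less than $ha_h$. So $u$ owns at most $h-1$ loops, each of size less than $ha_h$, and $\lambda(u)-\deg_T(u)\le h$.
\end{proof}

To describe a repair, let $p$ be the predecessor of $v$ in its chain $C$, or the owner of $C$ if $v$ is first. Let $q$ be the successor of $v$, or the owner of $C$ if $v$ is last in a loop. The node $p$ is absent if $v$ is first in the trunk, and $q$ is absent if $v$ is last in the trunk or a strand. Let $f_i$ and $g_i$ be the first and last nodes of the $i$th block of $v$, and put
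\[
W(v)=(p,\ f_1,g_1,\ f_2,g_2,\ \dots,\ f_m,g_m,\ q).
\]
The \emph{pairs} of $W(v)$ are $pf_1,\ g_1f_2,\ \dots,\ g_mq$. If $m=0$, the only pair is $pq$.

\begin{lemma}\label{lem:repair}
When $v$ is deleted, every link between survivors remains a link. The new links are the pairs of $W(v)$ that consist of two distinct, present nodes. Both ends of each new link were linked to $v$, and no node receives more than two new links. Moreover, $\lambda(x)$ increases by at most $1$ if $x$ is promoted, and does not increase otherwise.
\end{lemma}
\begin{proof}
Links inside a block are kept. The link from a promoted node to its old successor is kept as an ownership link. All other links that avoid $v$ are untouched. The new links are those at the seams of the concatenation, and these are the pairs listed.

The blocks are disjoint and contain neither $p$ nor $q$, so each node fills at most two positions of $W(v)$. Each link of $v$ accounts for one position, except that the link to a promoted node accounts for two. Each position yields at most one new link for the node that fills it.
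\end{proof}

\begin{lemma}\label{lem:degree}
$\LASH$ is locality-aware and keeps the network connected. It increases no degree by more than $k$ in total, or by more than $1$ in a round.
\end{lemma}
\begin{proof}
Every link is an edge, so the network is connected. Locality follows from Lemma~\ref{lem:repair}. A node that gains edges in a round gains at most two, and it loses its edge to $v$.

Next we check that a repair preserves the invariants. The only nodes that change chains move into $C$. By (I1), the level of such a node does not decrease, and it increases by at least $1$ if the node is promoted. Together with Lemma~\ref{lem:repair}, this preserves (I2). The rest of a strand of $v$ has level less than that of $C$, which contains its new owner. Every other surviving chain keeps its level and its owner. So (I1) is preserved too.

Links between survivors are never lost. Hence every edge of the network is either a link or an edge of $G_0$ outside $T$. By (I2),
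\[
\deg(x)\le\lambda(x)+\deg_{G_0}(x)-\deg_T(x)\le\deg_{G_0}(x)+\ell(x)\le\deg_{G_0}(x)+k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:messages}
A repair can be carried out with latency $O(1)$, with each node sending and receiving $O(1)$ messages of $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Each node $v$ stores $W(v)$, with each block marked as coming from a loop or a strand. It leaves a will with the node at each position. The will states the kind of position (that is, $p$, $q$, or which end of which kind of block) and names the \emph{partner}, the node at the other position of the same pair. A node holds at most two wills from $v$.

When $v$ is deleted, each holder $x$ links to its partners and updates $W(x)$. If $x$ is promoted, its partners become its new $p$ and $q$, and its old $q$, if present, is appended as a new strand block. Otherwise $x$ replaces each occurrence of $v$ by the corresponding partner. If that partner is absent or is $x$ itself, then $x$ removes the block concerned, or marks the position absent when it is not in a block. The sequences of all other nodes are unchanged. Each holder has now altered $O(1)$ pairs, so it sends $O(1)$ revised wills along its links, and the repair is complete.

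It remains to count the messages that a node $w$ receives. Every cycle of links consists of a loop together with its owner, so no two cycles share a link. Hence, before the deletion, at most two nodes were linked to both $v$ and $w$. At most two further holders reach $w$ over new links. So $w$ hears from at most four nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:degree} and~\ref{lem:messages} give all claims but the last. For the set-up, one pass up and down $T$ tells each node $u$ the sizes of the components of $T-u$. This identifies a centroid; if there are two, they are adjacent and the smaller name wins. A pass outward from the centroid builds the layout, and one more exchange distributes the wills.
\end{proof}

We obtain $T$ as in the set-up of the Forgiving Tree~\cite[Section~1]{FT}, which finds a breadth-first spanning tree with latency $O(D)$ and, with high probability, $O(\log n)$ messages along each edge. Then $\operatorname{diam}T\le2D$.

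The model of~\cite{ST} has no set-up phase, but it lets the network update its state after a deletion and amortizes the latency of these updates. That is enough for us.

\begin{corollary}\label{cor:lazy}
With no set-up before the first deletion, a degree increase of at most $\kappa(n)+1$ is achievable. The latency to reconnect is $O(1)$, and the latency of state updates, amortized over $\Theta(n)$ deletions, is $O(1)$.
\end{corollary}
\begin{proof}
After the first deletion, the neighbors of the deleted node join in a path in order of name, using neighbor-of-neighbor information. This increases each degree by at most $1$. As the state update for this round, run the set-up on the resulting network, with latency $O(n)$. Use $\LASH$ from then on.
\end{proof}

\section{Lower Bounds on Locality-Aware Algorithms}\label{sec:lower}

The attack confronts the algorithm with a choice. If a node keeps two edges into the subtree of a child, it pays for the second edge itself. If it keeps only one, the other end of that edge will have to pay later.

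\subsection{Branches}

In this section $G_0$ is a rooted tree. For a node $c$ with parent $p$, the \emph{branch} $B_c$ is the set of surviving nodes of the original subtree at $c$. To \emph{prune} a branch is to delete all of its nodes. Until Section~\ref{sec:drop}, a repair may add or drop edges, but only between neighbors of the deleted node.

\begin{lemma}\label{lem:isolate}
As long as $p$ survives, no node outside $B_c\cup\{p\}$ is adjacent to $B_c$. Deleting such a node, and repairing the deletion, changes no edge with an end in $B_c$.
\end{lemma}
\begin{proof}
We use induction on the number of rounds. A deleted node in $B_c$ has all its neighbors in $B_c\cup\{p\}$. A deleted node outside $B_c\cup\{p\}$ has no neighbor in $B_c$.
\end{proof}

Suppose that $p$ survives and $B_c$ is nonempty. By connectivity, $p$ has a neighbor in $B_c$. We call $B_c$ \emph{doubled} if $p$ has at least two. We call it \emph{$h$-exposed} if $p$ has exactly one neighbor $x$ in $B_c$, called the \emph{port}, and $\delta(x)\ge h$. Deletions outside $B_c\cup\{p\}$ preserve both properties. We also note two consequences of Lemma~\ref{lem:isolate}.
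\begin{description}
\item[(F1)] If $c$ and $p$ both survive, then $c$ is the only neighbor of $p$ in $B_c$.
\item[(F2)] Suppose that $c$ survives, as does its parent if it has one, and that the branches of all its children are nonempty. Then $\delta(c)$ is at least the number of these branches that are doubled.
\end{description}

\subsection{The exact bound}

\begin{lemma}\label{lem:merge}
Suppose that $c$ and its parent $p$ survive, and that the branches of two children of $c$ are $h$-exposed. By deleting nodes of $B_c$, the adversary can make $B_c$ doubled or $(h+1)$-exposed.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be the two ports. Prune the branches of all other children of $c$, and then delete $c$. Its neighbors are $p$, $x$ and $y$, which now lie in three different components. So the algorithm must add at least two of the edges $px$, $py$, $xy$. If it adds both $px$ and $py$, then $B_c$ is doubled. Otherwise it adds $xy$ and exactly one other, say $px$. Then $x$ is the port of $B_c$. It has lost one neighbor and gained two, so $\delta(x)\ge h+1$.
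\end{proof}

Define rooted trees $A_h$ as follows. The tree $A_0$ is a single node. For $h\ne1$, the root of $A_{h+1}$ has $h+2$ children, each the root of a copy of $A_h$. The root of $A_2$ has two children, and each of these has a single child, which is the root of a copy of $A_1$. By Lemma~\ref{lem:numbers}, $A_h$ has $a_h$ nodes.

\begin{lemma}\label{lem:force}
Suppose that the subtree at $c$ is a copy of $A_h$ from which no node has been deleted, and that the parent of $c$ survives. By deleting nodes of this subtree only, the adversary can make $B_c$ doubled or $h$-exposed.
\end{lemma}
\begin{proof}
We use induction on $h$. A branch $A_0$ is already $0$-exposed.

Consider $A_{h+1}$ with $h\ne1$. Apply the inductive hypothesis to the $h+2$ children of $c$ in turn. If two of their branches are $h$-exposed, apply Lemma~\ref{lem:merge}. Otherwise at least $h+1$ of them are doubled. Then $\delta(c)\ge h+1$ by (F2), and by (F1), $B_c$ is $(h+1)$-exposed with port $c$.

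Now consider $A_2$. Let $u$ be a child of $c$, and apply the inductive hypothesis to the copy of $A_1$ below $u$. If that branch is doubled, then $B_u$ is $1$-exposed with port $u$. Otherwise that branch is $1$-exposed, with some port $x$, and the adversary deletes $u$. The only neighbors of $u$ were $c$ and $x$, so the algorithm must add $cx$. This leaves $\delta(x)$ unchanged, and again $B_u$ is $1$-exposed. Do this for both children of $c$, and apply Lemma~\ref{lem:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\kappa(n)\ge1$. Let $h=\kappa(n)-1$, so that $n\ge(h+3)a_h+1$. Take a root $r$ with $h+3$ copies of $A_h$ below it, and attach further leaves to $r$ until there are $n$ nodes. Apply Lemma~\ref{lem:force} to each copy.

If at least $h+1$ of these branches are doubled, then $\delta(r)\ge h+1$ by (F2). Otherwise three of them are $h$-exposed. Prune the branches of all other children of $r$, and delete $r$. The three ports must be reconnected by edges among themselves, so one of them gains two neighbors while losing one. Its degree increase is then at least $h+1=\kappa(n)$.

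The attack succeeds against every possible sequence of repairs. It therefore applies to centralized and randomized algorithms as well.
\end{proof}

\subsection{Algorithms that drop edges freely}\label{sec:drop}

The model of~\cite{FT} lets a repair drop edges anywhere in the network. This freedom does not change the leading term of the bound.

\begin{proposition}\label{prop:drop}
Consider an algorithm that adds edges only among neighbors of the deleted node, but may drop any edges so long as the network is connected after each round. If $n\ge2(k+2)^{k+2}$, then on some tree with $n$ nodes it can be forced to increase a degree by more than $k$. Hence its worst-case degree increase is at least $(1-o(1))\log n/\log\log n$.
\end{proposition}
\begin{proof}
Take the complete $(k+2)$-ary tree of height $k+2$, and attach further leaves to the root until there are $n$ nodes. Suppose that the algorithm keeps $\delta\le k$. The first statement of Lemma~\ref{lem:isolate} still holds, and so do (F1) and (F2). Deletions outside $B_c\cup\{p\}$ can now remove edges with an end in $B_c$, but they cannot add any.

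Let $c$ be a node of height $h$ with surviving parent $p$. We claim that the adversary can reduce $B_c$ to a nonempty set of original leaves, so that the graph induced on $B_c\cup\{p\}$ has the following property:
\begin{quote}
$(*)$ In every connected spanning subgraph in which $p$ has exactly one neighbor $x$, the node $x$ has at least $h$ neighbors in $B_c$.
\end{quote}
Dropping edges preserves $(*)$, and the claim is trivial for $h=0$. For $h\ge1$, apply the claim to the $k+2$ children of $c$. By (F2), two of their branches, $X$ and $Y$, are not doubled. Let $x$ and $y$ be the neighbors of $c$ in them. Prune the other branches and delete $c$. All new edges lie within $\{p,x,y\}$. Let $F$ be a connected spanning subgraph on $X\cup Y\cup\{p\}$ in which $p$ has exactly one neighbor, say $x$. Then $F$ contains $xy$. Also $F[X]$ is connected, because no node of $X$ other than $x$ has a neighbor outside $X$. Applying $(*)$ for $X$ to $F[X]$ together with the old edge $cx$, we see that $x$ has at least $h-1$ neighbors in $X$. Counting $y$ proves the claim.

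Finally, apply the claim to the $k+2$ children of the root that have height $k+1$. By (F2), one of their branches is not doubled. The neighbor of the root in that branch is an original leaf, and it now has degree at least $k+2$. This is a contradiction.
\end{proof}

\section{Keeping Paths Short}\label{sec:diam}

Under $\LASH$, repeated promotions can make a chain very long. We now prevent this without increasing the total degree bound. We give up the limit of one extra edge per round and the constant message bound. As before $k=\kappa(n)$, and we take $T$ to be a breadth-first tree. Rooted at its centroid, $T$ has height at most $2D$.

\subsection{$\NLASH$: Nested $\LASH$}

$\NLASH$ starts from the layout of Section~\ref{sec:alg}, but it lets chains nest. A \emph{list} is a nonempty sequence of \emph{entries}, each of which is a node or another list. The \emph{head} of a node is the node itself, and the head of a list is the head of its first entry. Chains are now the outermost lists. In every list, at any depth of nesting, the heads of consecutive entries are linked. An owner is linked to the head of each of its strands, and to the heads of the first and last entries of each of its loops.

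During the set-up, each node $v$, of level $h$ say, plans how its strands will be grouped when it is deleted. Its \emph{objects of level $i$} are its strands of level $i$ together with its \emph{bundles} of level $i$, which we define next. There are no bundles of level $0$. The \emph{weight} of a strand with first node $c$ is $s(c)$, and the weight of a bundle is the total weight of its members. An object of level $i$ is \emph{light} if its weight is less than $a_i$. For $i=0,\dots,h-2$ in turn, order the objects of level $i$ with the light ones last, and cut them into consecutive groups of $i+3$, of which the last may be smaller. Each group is a bundle of level $i+1$.

A node has at most one light object of each level. Indeed, strands are never light. If at most one object of level $i$ is light, then every group but the last has weight at least $(i+3)a_i\ge a_{i+1}$.

\begin{algorithm}[h!]
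\caption{\textbf{NLASH:} Nested Level-based Self-Healing}
\begin{algorithmic}[1]
\STATE \emph{Init:} compute $T$, its initial layout, and the bundles of every node.
\FOR{each deleted node $v$}
\STATE In the list that has $v$ as an entry, replace $v$ by the entries of its loops, followed by its objects of level $\ell(v)-1$. Each object becomes a single nested entry.
\STATE Remove all lists that contain no surviving node.
\STATE Add to the network each new link that is not already an edge.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Here no node ever acquires a new chain. A loop has the same level as its owner, so each node $x$ is always an entry of a list of its initial level $\ell(x)$. A list that is an entry of a list of level $j$ has level $j-1$.

\subsection{Proof of Theorem~\ref{thm:diam}}

For a node $x$, let $C_0$ be the list that has $x$ as an entry. As long as $x$ is the head of $C_j$ and $C_j$ is nested, let $C_{j+1}$ be the list that has $C_j$ as an entry. This gives lists $C_0,\dots,C_m$. Apart from the links to its own chains, $x$ has the following \emph{outer links}:
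\begin{itemize}
\item at most one \emph{right link} in each $C_j$, to the head of the next entry or, at the end of a loop, to the owner;
\item at most one \emph{left link}, to the head of the previous entry of $C_m$ or to the owner of $C_m$.
\end{itemize}

\begin{lemma}\label{lem:nlocal}
Under $\NLASH$, links between survivors are never lost, and both ends of each new link were linked to the deleted node.
\end{lemma}
\begin{proof}
Let $v$ be deleted, with lists $C_0,\dots,C_m$ as above. The head of a list changes only when that head is deleted, and entries are inserted only at the position of $v$. So links between survivors persist.

Suppose first that $v$ owns a chain, so that it is replaced by a nonempty sequence of entries. The new links within this sequence, at any depth, join heads of strands of $v$ and heads of first or last entries of loops of $v$. All these nodes were linked to $v$. The head of the last entry takes over the right link of $v$ in $C_0$, if there is one. The head of the first entry takes over all other outer links of $v$.

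Suppose next that $v$ owns no chain. If $v$ has no right link, no link is created. Otherwise let $j$ be least such that $v$ has a right link in $C_j$, and let $z$ be the other end of that link. The lists $C_0,\dots,C_{j-1}$ contained only $v$, and they vanish. The node $z$ takes over the other outer links of $v$, except for a link that would join $z$ to itself.
\end{proof}

This proof also shows that a repair is determined by the bundles of $v$ and by its links, labeled with their roles and levels. If the neighbors of $v$ hold this as neighbor-of-neighbor information, they reconnect with latency $O(1)$.

\begin{lemma}\label{lem:ndegree}
$\NLASH$ increases no degree by more than $k$.
\end{lemma}
\begin{proof}
Compare the links of $x$ with its initial links. The number of links to its own chains has not grown. If $x$ initially had no left link, then it was first in the trunk, and it still is. If it initially had no right link, then it was last in the trunk or a strand, and it is still the last entry of $C_0$. So $\lambda(x)$ has grown by at most $m$, for the right links in $C_1,\dots,C_m$. The list $C_m$ has level $\ell(x)+m\le k$. By Lemma~\ref{lem:init},
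\[
\lambda(x)\le\deg_T(x)+\ell(x)+m\le\deg_T(x)+k.
\]
By Lemma~\ref{lem:nlocal}, every edge is a link or an edge of $G_0$ outside $T$, and so $\delta(x)\le k$.
\end{proof}

\begin{lemma}\label{lem:ndiam}
Let $Q=2(k+5)(2D+1)+(k+3)(k+2)$. Under $\NLASH$, every survivor is within distance $(k+1)Q$ of the head of the trunk.
\end{lemma}
\begin{proof}
Let $C$ be the trunk or a strand of the initial layout, and let $h$ be its level. The \emph{family} of $C$ consists of $C$, the loops owned by its nodes, the loops owned by their nodes, and so on. Let $K$ be the set of nodes that are initially in this family. Then $K$ forms a subtree of $T$, and its top node $u$ has $s(u)\le(h+3)a_h$. For the trunk this is the definition of $k$, and for a strand it follows from $s(u)<a_{h+1}$.

Each leaf of $K$ is an end of $C$ or a loop. The loops among these leaves have disjoint subtrees in $T$, each of size at least $a_h$. So $K$ has at most $h+5$ leaves, and $|K|\le(h+5)(2D+1)$.

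If $h\ge1$, the nodes of $K$ have at most $|K|$ light objects of level $h-1$ in total. The number of their other objects of that level is at most $(h+3)a_h/a_{h-1}\le(h+3)(h+2)$. At any time, each entry of a surviving list of the family is a node of $K$ or one of these objects. So these lists have at most $Q$ entries in total. The heads of these entries are connected by links among themselves, and hence each is within distance $Q-1$ of the head of $C$. Likewise, a bundle has at most $k+1\le Q$ entries, so their heads are within distance $Q-1$ of the head of the bundle.

Now start at any survivor, and walk to the head of the list $C$ of its family. If $C$ is not the trunk, then it is an entry of a list of higher level, or its head is linked to an owner of higher level. In either case, after at most $Q$ steps we are at the head of an entry of a list of higher level. That list is a bundle or belongs to a family, so the argument can be repeated. There are only $k+1$ levels, so we reach the head of the trunk within $(k+1)Q$ steps.
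\end{proof}

Theorem~\ref{thm:diam} follows from Lemmas~\ref{lem:nlocal}, \ref{lem:ndegree} and~\ref{lem:ndiam}, since $2(k+1)Q=O(k^2(D+k))$ for $k\ge1$.

\section{Conclusions and Future Work}\label{sec:conc}

The optimal degree increase for locality-aware self-healing is exactly $\kappa(n)$. It can be attained with constant-time repairs and one extra edge per round, or alternatively with a diameter that grows by only a polylogarithmic factor.

We leave several questions open. Can one algorithm have all of these properties at once? Can a locality-aware algorithm with sublogarithmic degree increase bound the stretch of every pair of nodes, or handle insertions? Our attack reacts to the repairs that it sees; can a randomized algorithm do better against an adversary who must fix the deletions in advance? Finally, what is the exact optimum when edges may be dropped anywhere?

\end{document}
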